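# An elementary proof of the slow–fast reduction of the Evans function for periodic pulse patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rijk, Doelman and Rademacher proved that the critical spectrum of a periodic pulse in a general singularly perturbed reaction–diffusion system is approximated, with multiplicities, by the zeros of a product of a fast and a slow reduced Evans function. We give a short, self-contained proof under the same hypotheses, without exponential dichotomies or the Riccati transformation. A maximum principle provides coordinates on the solution space in which the Floquet matrix converges, and a block triangular form gives the determinant of the limit. This proves more: up to an analytic nonvanishing factor, the Evans function converges locally uniformly, with a rate, even at the zeros of the fast Evans function.

## 1. Setting and results

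### 1.1 Hypotheses

Consider
$$
u_t=D_1u_{XX}-H_1(u,v,\varepsilon)-\varepsilon^{-1}H_2(u,v),\qquad
v_t=\varepsilon^2D_2v_{XX}-G(u,v,\varepsilon),
$$
where $u\in\mathbb R^m$, $v\in\mathbb R^n$, and $D_1,D_2$ are positive diagonal matrices. A prime denotes the derivative in $x=X/\varepsilon$. For a matrix $Q$ put $\operatorname{Re}Q=(Q+Q^*)/2$. The hypotheses are those of [1].

**(S1)** The functions $H_1,H_2,G$ are $C^2$ for $(u,v)\in\mathcal U\times\mathcal V$ and $\varepsilon$ near $0$, where $\mathcal U,\mathcal V$ are open and $0\in\mathcal V$. Moreover, $H_2(u,0)=0$ and $G(u,0,\varepsilon)=0$.

**(S2)** The matrix $\operatorname{Re}\partial_vG(u,0,0)$ is positive definite for $u\in\mathcal U$.

**(S3)** For small $\varepsilon>0$, the stationary system
$$
D_1u'=\varepsilon p,\qquad p'=\varepsilon H_1+H_2,\qquad D_2v'=q,\qquad q'=G
$$
has a solution $(\bar u,\bar p,\bar v,\bar q)$ of period $P=P_\varepsilon$, with $\varepsilon P\to\ell>0$. Put $d(x)=\operatorname{dist}(x,P\mathbb Z)$. For some $C,\beta>0$ and all $x\in[0,P]$,
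$$
\begin{gathered}
(\bar u,\bar p,\bar v,\bar q)(0)=(u_0,p_0,v_h(0),q_h(0))+O(\varepsilon),\\
|(\bar v,\bar q)(x)|\le Ce^{-\beta d(x)},\qquad
|(\bar u,\bar p)(x)-(u_s,p_s)(\varepsilon x)|\le C(\varepsilon+e^{-\beta d(x)}).
\end{gathered}
$$
Here $(v_h,q_h)$ solves $D_2v'=q$, $q'=G(u_0,v,0)$ and is homoclinic to $0$. The pair $(u_s,p_s)$ solves $D_1u_X=p$, $p_X=H_1(u,0,0)$ on a neighbourhood of $[0,\ell]$.

Let $\Lambda_*>0$ be the minimum over $X\in[0,\ell]$ of the least eigenvalue of $\operatorname{Re}\partial_vG(u_s(X),0,0)$. Fix any $\Lambda\in(-\Lambda_*,0)$ and set
$$\mathcal C_\Lambda=\{\lambda\in\mathbb C:\operatorname{Re}\lambda>\Lambda\}.$$
This includes the half-planes used in [1], where the lower bound is taken over a compact set containing $u_s([0,\ell])$.

### 1.2 The Evans functions

The eigenvalue problem for the linearization about the pulse is
$$
\begin{aligned}
D_1u'&=\varepsilon p,& p'&=\varepsilon(\lambda+a_\varepsilon)u+b_\varepsilon u+c_\varepsilon v,\\
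D_2v'&=q,& q'&=(\lambda+g_\varepsilon)v+f_\varepsilon u.
\end{aligned}\tag{1}
$$
Its coefficients are evaluated at $(\bar u(x),\bar v(x),\varepsilon)$:
$$
a_\varepsilon=\partial_uH_1,\quad b_\varepsilon=\partial_uH_2,\quad
c_\varepsilon=\varepsilon\partial_vH_1+\partial_vH_2,\quad
f_\varepsilon=\partial_uG,\quad g_\varepsilon=\partial_vG.
$$
We write $b_0,c_0,f_0,g_0$ for the same expressions at $(u_0,v_h(x),0)$.

Let $M_\varepsilon(\lambda)$ be the monodromy matrix of (1) at any base point. The *Evans function* is
$$E_\varepsilon(\lambda,\gamma)=\det(M_\varepsilon(\lambda)-\gamma I).$$
It equals the function in [1], because (1) is trace free and differs from the system there only by a constant rescaling of $p$. For $|\gamma|=1$, the zeros of $E_\varepsilon(\cdot,\gamma)$, counted with their orders, are the *$\gamma$-eigenvalues*. Their union is the spectrum [8].

The reduced Evans function is built from the *fast equation*
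$$D_2v''=(\lambda+g_0)v+f_0u,\qquad u\in\mathbb C^m\text{ constant},\tag{2}$$
and the *slow equation*
$$
y_X=A(X,\lambda)y,\qquad
A=\begin{pmatrix}0&D_1^{-1}\\ \lambda+\partial_uH_1(u_s(X),0,0)&0\end{pmatrix}.\tag{3}
$$

Let $Y_\pm(x,\lambda)$ be $2n\times n$ matrices, analytic in $\lambda\in\mathcal C_\Lambda$, whose columns $(v,D_2v')$ form bases of the solutions of (2) with $u=0$ that decay at $\pm\infty$. Put
$$E_f(\lambda)=\det(Y_+,Y_-).$$
This is independent of $x$. Changing the bases multiplies it by an analytic nonvanishing function.

When $E_f(\lambda)\ne0$, let $V(x,\lambda)$ be the unique bounded $n\times m$ solution of $D_2V''=(\lambda+g_0)V+f_0$. We construct $Y_\pm$ and $V$ in Section 2. Let $T(\lambda)$ be the evolution of (3) from $0$ to $\ell$, and define
$$
\Upsilon(N)=\begin{pmatrix}I&0\\N&I\end{pmatrix},\qquad
\mathcal G(\lambda)=\int_{\mathbb R}(b_0+c_0V)\,dx,
$$
$$
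E_s(\lambda,\gamma)=\det\bigl(\Upsilon(\mathcal G(\lambda))T(\lambda)-\gamma I\bigr),\qquad
E_0(\lambda,\gamma)=(-\gamma)^nE_f(\lambda)E_s(\lambda,\gamma).
$$

### 1.3 The theorem

The main result of [1] is the following. It comprises Theorems 3.10 and 3.11, together with Proposition 3.9. All numbers refer to the arXiv version.

**Theorem 1.** *Assume (S1)–(S3). Then $E_0$ extends analytically to $\mathcal C_\Lambda\times\mathbb C$, and the following hold, with all counts including multiplicity.*

*(a) Let $\Gamma\subset\mathcal C_\Lambda$ be a simple closed curve on which neither $E_f$ nor any $E_s(\cdot,\gamma)$ with $|\gamma|=1$ vanishes. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and all $|\gamma|=1$, the number of $\gamma$-eigenvalues inside $\Gamma$ is*
$$
\#\{\text{zeros of }E_f\}+\#\{\text{zeros of }E_s(\cdot,\gamma)\}-\#\{\text{poles of }E_s(\cdot,\gamma)\},
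$$
*where zeros and poles are counted inside $\Gamma$.*

*(b) Fix $|\gamma|=1$. Then $E_0(\cdot,\gamma)$ has finitely many zeros $\lambda_j$ with $\operatorname{Re}\lambda_j\ge\Lambda$. For every sufficiently small $\delta>0$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every $\gamma$-eigenvalue in $\mathcal C_\Lambda$ lies in one of the discs $|\lambda-\lambda_j|<\delta$. The number of $\gamma$-eigenvalues in each disc equals the order of $\lambda_j$.*

In (b) we make explicit that zeros on the line $\operatorname{Re}\lambda=\Lambda$ are included, since eigenvalues could approach them from the right. These zeros are defined by slightly decreasing $\Lambda$.

We derive Theorem 1 from a stronger approximation result.

**Theorem 2.** *Assume (S1)–(S3). Then $E_0$ extends analytically to $\mathcal C_\Lambda\times\mathbb C$, and there is $\mu>0$ with the following property. For every compact $K\subset\mathcal C_\Lambda$ and all small $\varepsilon$, there is a function $h_\varepsilon$, analytic and nowhere zero near $K$, such that*
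$$
h_\varepsilon(\lambda)E_\varepsilon(\lambda,\gamma)=E_0(\lambda,\gamma)+O(\eta),\qquad
\eta:=\varepsilon^\mu+|\varepsilon P-\ell|,
$$
*uniformly for $\lambda\in K$ and bounded $\gamma\in\mathbb C$.*

### 1.4 Previous work and what is new

The slow–fast factorization goes back to Alexander, Gardner and Jones [3] and to the elephant trunk lemma of Gardner and Jones [4]. Doelman, Gardner and Kaper [5] obtained explicit factors and the zero–pole cancellation. Van der Ploeg and Doelman [6] treated periodic pulses in Gierer–Meinhardt systems.

At the generality of Theorem 1, the only previous proof I know is that of [1]; see also the thesis [2]. It has four stages:

1. Construct a uniform exponential dichotomy for the fast block, using theorems on slowly varying systems, roughness, extension, pasting and periodic extension.
2. Block diagonalize (1) by a refinement of Chang's Riccati transformation [7], and prove that the transformation is periodic.
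3. Approximate the two blocks, away from the zeros of $E_f$.
4. Use analytic Fredholm theory for the poles of $E_s$, and further dichotomy arguments for large $\lambda$.

The present proof uses none of this machinery. Theorem 2 follows from a maximum principle, one a priori bound, one comparison with the limit equations and one determinant computation. Only basic linear ODE theory and elementary complex analysis are assumed.

Theorem 2 also adds to [1], because $K$ may contain zeros of $E_f$. The analyticity of $E_0$ is then automatic, and Theorem 1(a) is an immediate application of Rouché's theorem. We also obtain a convergence rate for eigenvalues near the zeros of $E_f$, which was left open in [1, Remark 6.21]. The exact factorization of $E_\varepsilon$ becomes a corollary (Section 5).

Several underlying ideas are classical. Prescribing slow variables at one end of a long interval and fast variables at both ends is a version of Shilnikov's boundary value problem [9]. Lemma 3 rests on the pointwise form of Kato's inequality [10]. Convergence of a rescaled periodic Evans function was proved by Yang and Zumbrun [11] for homoclinic limits with a constant background, a setting that does not cover (1). Matching at distance $O(|\log\varepsilon|)$ from the pulse is also used in [1].

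Our argument exploits the second-order structure and the positivity in (S2). It is not a substitute for the Riccati transformation in arbitrary first-order systems.

## 2. Preliminaries

Throughout, $\varepsilon$ is sufficiently small. Constants are independent of $\varepsilon$ and $x$, and are uniform for $\lambda,\gamma$ in the compact sets under consideration.

### The coefficients

The values of $(\bar u,\bar v)$ lie in a fixed compact subset of $\mathcal U\times\mathcal V$. Indeed, where $d(x)$ is large they are near $u_s([0,\ell])\times\{0\}$. Where $d(x)$ is bounded they are near the orbit $(u_0,v_h)$, by continuous dependence on data. Since $\bar u'=O(\varepsilon)$, Gronwall's inequality gives $\kappa>0$ with
$$|(\bar u,\bar v)(x)-(u_0,v_h(x))|\le C\varepsilon e^{\kappa|x|}\qquad(x\in\mathbb R).$$

The first derivatives of the nonlinearities are Lipschitz on compact sets, and $\partial_uH_2$ and $\partial_uG$ vanish at $v=0$. Thus $a_\varepsilon,b_\varepsilon,c_\varepsilon,f_\varepsilon,g_\varepsilon$ are uniformly bounded. By (S3) and $\Lambda>-\Lambda_*$, there are $\nu\in(0,\beta]$ and $R_0>0$ such that:

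* **(C1)** On $[0,P]$ we have $|b_\varepsilon|+|f_\varepsilon|\le Ce^{-\nu d(x)}$ and $|a_\varepsilon-\partial_uH_1(u_s(\varepsilon x),0,0)|\le C(\varepsilon+e^{-\nu d(x)})$.
* **(C2)** On $\mathbb R$ we have $|b_\varepsilon-b_0|+|c_\varepsilon-c_0|+|f_\varepsilon-f_0|+|g_\varepsilon-g_0|\le C\varepsilon e^{\kappa|x|}$.
* **(C3)** If $d(x)\ge R_0$ and $\lambda\in\mathcal C_\Lambda$, then $\operatorname{Re}(\lambda+g_\varepsilon(x))\ge2\nu^2D_2$.

Letting $\varepsilon\to0$ shows that $|b_0|+|f_0|\le Ce^{-\nu|x|}$, and that (C3) holds for $g_0$ when $|x|\ge R_0$.

### A maximum principle

**Lemma 3.** *Suppose $D_2v''=Q(x)v+k(x)$ on $[s,t]$, where $Q,k$ are continuous and $\operatorname{Re}Q\ge2\nu^2D_2$. Let $w>0$ be a $C^2$ function with $w''\le\nu^2w$. Then*
$$
\max_{[s,t]}\frac{|v|}{w}\le C\left(\frac{|v(s)|}{w(s)}+\frac{|v(t)|}{w(t)}+\max_{[s,t]}\frac{|k|}{w}\right),
$$
*where $C$ depends only on $D_2$ and $\nu$.*

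*Proof.* Let $r=(v^*D_2v)^{1/2}$, which is comparable to $|v|$. Where $r>0$, Cauchy–Schwarz gives $(r')^2\le(v')^*D_2v'$. Hence
$$
rr''=\operatorname{Re}(v^*D_2v'')+(v')^*D_2v'-(r')^2\ge2\nu^2r^2-Cr|k|.
$$
Let $\theta=\max r/w$. There is nothing to prove if $\theta=0$ or if the maximum is attained at an endpoint. Otherwise $r-\theta w$ has an interior maximum equal to zero. At that point $r''\le\theta w''\le\nu^2r$, so $\nu^2r\le C|k|$. Divide by $w$. ∎

To estimate derivatives we use the elementary bound
$$\max|v'|\le2\max|v|+\max|v''|,\tag{4}$$
which holds on any interval of length at least $1$.

### The fast equation

**Lemma 4.** *Let $R\ge R_0$ and $\lambda\in\mathcal C_\Lambda$, and choose a sign $\pm$. For each $u\in\mathbb C^m$ and $\alpha\in\mathbb C^n$, equation (2) has exactly one solution that is bounded at $\pm\infty$ and satisfies $v(\pm R)=\alpha$. The pair $(v,v')$ is linear in $(u,\alpha)$ and analytic in $\lambda$, and*
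$$|v(x)|\le C_R\,e^{-\nu|x|}(|u|+|\alpha|)\qquad(\pm x\ge R).$$

*Proof.* We treat the sign $+$. For uniqueness, apply Lemma 3 to the difference of two solutions on $[R,N]$ with $w=e^{\nu x}$, and let $N\to\infty$.

For existence, impose $v(R)=\alpha$ and $v(N)=0$. By Lemma 3 the corresponding homogeneous boundary value problem has only the zero solution. So there is a unique solution $v_N$, analytic in $\lambda$ by Cramer's rule. Lemma 3 with $w=e^{-\nu x}$ gives the stated bound for $v_N$. With $w=1$ it then gives $v_{N'}-v_N=O(e^{-\nu N})$ on $[R,N]$ for $N'>N$. By (2) and (4), $(v_N,v_N')$ converges locally uniformly in $(x,\lambda)$, and the limit is the required solution. ∎

Taking $u=0$ produces analytic bases $Y_\pm$, normalized so that their $v$-block at $x=\pm R$ is the identity.

Suppose $E_f(\lambda)\ne0$, so that $(Y_+,Y_-)$ is a fundamental matrix. Two solutions of (2), bounded at $+\infty$ and at $-\infty$ respectively, can then be made equal by adding unique combinations of the columns of $Y_+$ to the first and of $Y_-$ to the second. Hence $V$ exists, is unique, and is $O(e^{-\nu|x|})$.

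Finally, for large real $\lambda$ we have $\operatorname{Re}(\lambda+g_0)\ge2\nu^2D_2$ on all of $\mathbb R$. Lemma 3 with $w=1$ then excludes nonzero homogeneous solutions that decay at both ends. Thus $E_f\not\equiv0$, and its zeros are isolated.

## 3. Proof of Theorem 2

Fix a compact set $K\subset\mathcal C_\Lambda$. Write solutions of (1) as $\varphi=(y,v,q)$, where $y=(u,p)$.

### Step 1. Coordinates on the solution space

We describe a solution by
$$z=(y_0,\alpha_+,\alpha_-):=\bigl(y(R),\,v(R),\,v(P-R)\bigr)\in\mathbb C^{2m+2n}.$$

**Lemma 5.** *There is $R\ge R_0$ such that, for $\lambda\in K$ and small $\varepsilon$, every solution of (1) satisfies*
$$|y(x)|\le C|z|,\qquad |v(x)|\le Ce^{-\nu d(x)}|z|\qquad(R\le x\le P-R).\tag{5}$$

*Proof.* Until $R$ is chosen, constants are independent of $R$. Put
$$J=[R,P-R],\qquad \Theta=\max_J|y|,\qquad w=e^{-\nu x}+e^{-\nu(P-x)}.$$
By (C1), (C3) and Lemma 3,
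$$
|v|\le Cw\,(e^{\nu R}|z|+\Theta)\quad\text{on }J,
\qquad\text{so}\qquad
\int_J|v|\le C(|z|+e^{-\nu R}\Theta).
$$
Also $|y'|\le C(\varepsilon+w)|y|+C|v|$ and $\int_J(\varepsilon+w)\le C$. Gronwall's inequality gives
$$\Theta\le C(|z|+e^{-\nu R}\Theta).$$
Choose $R$ with $Ce^{-\nu R}\le\frac12$. Both bounds follow. ∎

Fix this $R$, and use the bases $Y_\pm$ normalized at $\pm R$. The factor arising from any other choice of bases can be absorbed into $h_\varepsilon$.

By (5), $z=0$ forces $\varphi=0$. The square matrix $Z_\varepsilon(\lambda):\varphi(R)\mapsto z$, which is entire in $\lambda$, is therefore invertible on $K$. Define the matrix $B_\varepsilon(\lambda,\gamma)$ by
$$B_\varepsilon z=\varphi(P+R)-\gamma\varphi(R).$$
With the monodromy based at $R$, we have $M_\varepsilon-\gamma I=B_\varepsilon Z_\varepsilon$. Hence
$$h_\varepsilon E_\varepsilon=\det B_\varepsilon,\qquad h_\varepsilon:=1/\det Z_\varepsilon.\tag{6}$$

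### Step 2. The limit of $B_\varepsilon$

At $\varepsilon=0$, system (1) becomes
$$u'=0,\qquad p'=b_0u+c_0v,\qquad D_2v'=q,\qquad q'=(\lambda+g_0)v+f_0u.\tag{7}$$
Given $z$, define two solutions $\hat\varphi_\pm$ of (7) by
$$
\hat y_+(R)=y_0,\qquad \hat v_\pm(\pm R)=\alpha_\pm,\qquad
\hat v_\pm(\pm\infty)=0,\qquad \hat y_-(-\infty)=T(\lambda)\hat y_+(+\infty).
$$
They will approximate $\varphi$ near the pulses at $0$ and at $P$, respectively.

By Lemma 4 and integration, these conditions determine $\hat u_+,\hat v_+,\hat p_+,\hat u_-,\hat v_-,\hat p_-$, in that order. The solutions are linear in $z$ and analytic in $\lambda$ on **all** of $\mathcal C_\Lambda$. For $\pm x\ge R$ they satisfy
$$|\hat v_\pm(x)|+|\hat y_\pm(x)-\hat y_\pm(\pm\infty)|\le Ce^{-\nu|x|}|z|.\tag{8}$$
Define $B_0(\lambda,\gamma)$ by
$$B_0z=\hat\varphi_-(R)-\gamma\hat\varphi_+(R).$$

**Lemma 6.** *With $\mu=\nu/(2\kappa+2\nu)$, we have $B_\varepsilon=B_0+O(\eta)$.*

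*Proof.* Let $|z|\le1$, and put $\varphi_+=\varphi$ and $\varphi_-=\varphi(P+\cdot)$. Both solve (1). Define $S$ and $\sigma$ by
$$\varepsilon e^{\kappa S}=e^{-\nu S}=\sigma.$$
Then $S=|\log\varepsilon|/(\kappa+\nu)$ and $\sigma=\varepsilon^{2\mu}$. In particular, $R+1\le S<P/2$, $\varepsilon S\le C\sigma$ and $S\sigma\le C\eta$. On $[-S,S]$ the differences in (C2) are $O(\sigma)$.

*Near a pulse.* Let $J_+=[R,S]$ and $J_-=[-S,-R]$. We claim that, for any $\delta\ge0$,
$$
|y_\pm-\hat y_\pm|\le\delta\text{ at some point of }J_\pm
\quad\Longrightarrow\quad
|\varphi_\pm-\hat\varphi_\pm|\le C(\delta+S\sigma)\text{ on }J_\pm.\tag{9}
$$
Drop the subscripts and put $w=\sigma+\delta e^{-\nu|x|}$. By (5), $u'=O(\varepsilon)$, so $|u-\hat u|\le\delta+C\sigma$. The difference $\tilde v=v-\hat v$ satisfies
$$
D_2\tilde v''-(\lambda+g_0)\tilde v=(g_\varepsilon-g_0)v+(f_\varepsilon-f_0)u+f_0(u-\hat u)=O(w).
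$$
It vanishes at $\pm R$, and it is $O(\sigma)$ at $\pm S$ by (5) and (8). Lemma 3 gives $\tilde v=O(w)$, and (4) then gives $q-\hat q=O(\delta+\sigma)$. Finally,
$$
(p-\hat p)'=\varepsilon(\lambda+a_\varepsilon)u+(b_\varepsilon-b_0)u+(c_\varepsilon-c_0)v+b_0(u-\hat u)+c_0\tilde v=O(w).
$$
Since $\int_{J_\pm}w\le C(\delta+S\sigma)$, this proves (9).

*Between the pulses.* By (C1) and (5), on $[S,P-S]$ we have
$$y'=\varepsilon A(\varepsilon x,\lambda)y+O(\varepsilon^2+e^{-\nu d(x)}).$$
The error term has integral $O(\sigma)$. The evolution of (3) between any two points of a compact interval is bounded and Lipschitz in those points. In particular, the evolution from $\varepsilon S$ to $\varepsilon P-\varepsilon S$ is $T+O(\eta)$. Variation of constants gives
$$y_-(-S)=Ty_+(S)+O(\eta).\tag{10}$$

*Once around the period.* Since $y_+(R)=\hat y_+(R)$, (9) gives $\varphi_+=\hat\varphi_++O(\eta)$ on $J_+$. By (10) and (8),
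$$y_-(-S)=T\hat y_+(+\infty)+O(\eta)=\hat y_-(-S)+O(\eta).$$
Now (9) gives $\varphi_-(-R)=\hat\varphi_-(-R)+O(\eta)$. On the fixed interval $[-R,R]$, the coefficients of (1) and (7) differ by $O(\varepsilon)$, so Gronwall's inequality carries this estimate to $x=R$. Thus $\varphi_\pm(R)=\hat\varphi_\pm(R)+O(\eta)$, which proves the lemma. ∎

### Step 3. The determinant of the limit

**Lemma 7.** *If $\lambda\in\mathcal C_\Lambda$ and $E_f(\lambda)\ne0$, then $\det B_0(\lambda,\gamma)=E_0(\lambda,\gamma)$.*

*Proof.* Put $W=\binom{V}{D_2V'}$. By the uniqueness in Lemma 4,
$$
\binom{\hat v_\pm}{\hat q_\pm}=W\hat u_\pm+Y_\pm\zeta_\pm,\qquad
\zeta_\pm:=\alpha_\pm-V(\pm R)\hat u_\pm.
$$
We make two changes of coordinates, each of determinant one. In the domain, replace $(y_0,\alpha_+,\alpha_-)$ by $(y_0,\zeta_+,\zeta_-)$. This change is unitriangular, because $\hat u_+$ depends only on $y_0$, and $\hat u_-$ only on $(y_0,\alpha_+)$. In the target, subtract $W(R)$ times the $u$-component from the $(v,q)$-component. The latter becomes $-\gamma Y_+(R)\zeta_++Y_-(R)\zeta_-$.

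If $\zeta_+=\zeta_-=0$, then $\hat p_\pm'=(b_0+c_0V)\hat u_\pm$. In that case
$$\hat y_+(+\infty)=\Upsilon_+y_0,\qquad \hat y_-(R)=\Upsilon_-\hat y_-(-\infty),$$
where
$$
\Upsilon_+=\Upsilon\Bigl(\int_R^\infty(b_0+c_0V)\Bigr),\qquad
\Upsilon_-=\Upsilon\Bigl(\int_{-\infty}^R(b_0+c_0V)\Bigr).
$$
In the new coordinates, $B_0$ is therefore
$$
\left(\begin{array}{c|cc}
\Upsilon_-T\Upsilon_+-\gamma I&*&*\\ \hline
0&-\gamma Y_+(R)&Y_-(R)
\end{array}\right).
$$
The lower right block has determinant $(-\gamma)^nE_f$. The upper left block has determinant $E_s$, because $\Upsilon_-T\Upsilon_+$ is conjugate to $\Upsilon_+\Upsilon_-T=\Upsilon(\mathcal G)T$. ∎

The function $\det B_0$ is analytic on $\mathcal C_\Lambda\times\mathbb C$, so it is the required extension of $E_0$. By (6) and Lemma 6,
$$h_\varepsilon E_\varepsilon=\det B_\varepsilon=\det B_0+O(\eta)=E_0+O(\eta).$$
This proves Theorem 2. ∎

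## 4. Proof of Theorem 1

**Part (a).** Apply Theorem 2 with $K$ the union of $\Gamma$ and its interior. On the compact set $\Gamma\times\{|\gamma|=1\}$, the function $|E_0|$ has a positive minimum. By Rouché's theorem, for small $\varepsilon$ and all $|\gamma|=1$, the functions $h_\varepsilon E_\varepsilon(\cdot,\gamma)$ and $E_0(\cdot,\gamma)$ have equally many zeros inside $\Gamma$. Since $h_\varepsilon$ has no zeros and $E_0=(-\gamma)^nE_fE_s$, this is the stated count. ∎

For part (b) we must also exclude large eigenvalues.

**Lemma 8.** *There is $\rho>0$, independent of small $\varepsilon$, such that $E_\varepsilon(\lambda,\gamma)\ne0$ whenever $\lambda\in\mathcal C_\Lambda$, $|\lambda|\ge\rho$ and $\frac12\le|\gamma|\le2$.*

*Proof.* Here constants are independent of $\lambda$, and norms are taken over $[0,P]$. Let $\varphi$ solve (1) with $\varphi(x+P)=\gamma\varphi(x)$. Then
$$
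D_1u''-\varepsilon^2\lambda u=\varepsilon(\varepsilon a_\varepsilon u+b_\varepsilon u+c_\varepsilon v),\qquad
D_2v''-\lambda v=g_\varepsilon v+f_\varepsilon u.
$$
Each scalar component has the form $\xi''-\omega^2\xi=k$. Here $\omega$ is $\varepsilon\sqrt{\lambda/D}$ or $\sqrt{\lambda/D}$, where $D$ is the relevant diagonal entry. For large $|\lambda|$ in $\mathcal C_\Lambda$ we have $\operatorname{Re}\omega\ge|\omega|/2$ and, since $\varepsilon P\to\ell$, also $e^{-P\operatorname{Re}\omega}\le\frac14$.

The functions $\xi,\xi',k$ grow at most like $2^{|x|/P}$. Two integrations by parts therefore give
$$
\xi(x)=-\frac1{2\omega}\int_{\mathbb R}e^{-\omega|x-t|}k(t)\,dt
=-\frac1{2\omega}\sum_{j\in\mathbb Z}\gamma^j\int_0^Pe^{-\omega|x-t-jP|}k(t)\,dt.
$$
For $x,t\in[0,P]$ we have $|x-t-jP|\ge(|j|-1)P$, and $\sum_j2^{|j|}4^{1-|j|}<\infty$. Taking the supremum in $x$, or integrating in $x$, yields
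$$\|\xi\|_\infty\le C|\omega|^{-1}\|k\|_1,\qquad \|\xi\|_1\le C|\omega|^{-2}\|k\|_1.$$
The coefficients $\varepsilon a_\varepsilon,b_\varepsilon,f_\varepsilon$ are uniformly bounded in $L^1$, and $c_\varepsilon,g_\varepsilon$ in $L^\infty$. Hence
$$\|u\|_\infty+\|v\|_1\le C|\lambda|^{-1/2}\bigl(\|u\|_\infty+\|v\|_1\bigr).$$
For large $|\lambda|$ this forces $\varphi=0$. ∎

**Part (b).** Use Theorem 2 and Lemma 8 with some $\Lambda'\in(-\Lambda_*,\Lambda)$ in place of $\Lambda$.

Choose a real $\lambda_*>\rho$ with $E_f(\lambda_*)\ne0$. Then $E_0(\lambda_*,\cdot)$ is a nonzero polynomial. On $\frac12<|\gamma|<2$ it is a uniform limit of zero-free analytic functions, so by Hurwitz's theorem it has no zeros there. Thus $E_0(\cdot,\gamma)\not\equiv0$ for $|\gamma|=1$. Hurwitz's theorem in the variable $\lambda$ now shows that $E_0(\cdot,\gamma)$ has no zeros with $|\lambda|>\rho$. So it has only finitely many zeros $\lambda_j$ with $\operatorname{Re}\lambda_j\ge\Lambda$.

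Take $\delta$ so small that the closed discs $|\lambda-\lambda_j|\le\delta$ are disjoint, lie in $\mathcal C_{\Lambda'}$ and contain no other zeros. Rouché's theorem gives the count in each disc. On the compact set
$$\{\operatorname{Re}\lambda\ge\Lambda,\ |\lambda|\le\rho\}\setminus\bigcup_j\{|\lambda-\lambda_j|<\delta\},$$
the function $E_0(\cdot,\gamma)$ is bounded away from zero. By Theorem 2 this set contains no $\gamma$-eigenvalues for small $\varepsilon$. Lemma 8 excludes $|\lambda|\ge\rho$. ∎

## 5. Two consequences

Neither of the following is needed for Theorem 1.

**Corollary 9 (rate of convergence).** *In Theorem 1(b), if $\lambda_j$ has order $k$, then the $k$ nearby $\gamma$-eigenvalues lie within $O(\eta^{1/k})$ of $\lambda_j$, whether or not $E_f(\lambda_j)=0$.*

*Proof.* Near $\lambda_j$ we have $|E_0(\lambda,\gamma)|\ge c|\lambda-\lambda_j|^k$ with $c>0$. Apply Theorem 2 and Rouché's theorem on the circle of radius $C\eta^{1/k}$ about $\lambda_j$, with $C$ large. ∎

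The term $|\varepsilon P-\ell|$ is kept in $\eta$ because (S3) prescribes no rate for $\varepsilon P\to\ell$.

**Corollary 10 (exact factorization).** *Let $K\subset\mathcal C_\Lambda$ be compact and contain no zeros of $E_f$. For small $\varepsilon$ and $\lambda\in K$ we have $E_\varepsilon=E_{s,\varepsilon}E_{f,\varepsilon}$, where the factors are monic polynomials in $\gamma$ of degrees $2m$ and $2n$, and*
$$E_{s,\varepsilon}=E_s+O(\eta),\qquad h_\varepsilon E_{f,\varepsilon}=(-\gamma)^nE_f+O(\eta),$$
*uniformly for $\lambda\in K$ and bounded $\gamma$.*

*Proof.* The matrix $\Upsilon(\mathcal G)T$ is continuous and invertible on $K$. So the $2m$ roots of $E_s(\lambda,\cdot)$ lie in a fixed compact subset of some annulus $\mathcal A=\{1/r<|\gamma|<r\}$. By Theorem 2 and Rouché's theorem, $E_\varepsilon(\lambda,\cdot)$ has exactly $2m$ roots in $\mathcal A$. Let $E_{s,\varepsilon}$ be the monic polynomial with these roots, and put $E_{f,\varepsilon}=E_\varepsilon/E_{s,\varepsilon}$.

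The power sums of these roots are
$$\frac1{2\pi i}\oint_{\partial\mathcal A}\gamma^j\,\frac{\partial_\gamma E_\varepsilon}{E_\varepsilon}\,d\gamma,\qquad j=1,\dots,2m.$$
By Theorem 2 and Cauchy's estimate, they differ by $O(\eta)$ from the power sums of the roots of $E_s$. Newton's identities give the first estimate. Dividing $h_\varepsilon E_\varepsilon=E_0+O(\eta)$ by it gives the second on any fixed circle $|\gamma|=r'\ge r$. The maximum modulus principle extends that estimate to the disc. ∎

## References

1. B. de Rijk, A. Doelman and J. Rademacher, *Spectra and stability of spatially periodic pulse patterns: Evans function factorization via Riccati transformation*, SIAM J. Math. Anal. 48 (2016), 61–121; arXiv:1502.01503.
2. B. de Rijk, *Periodic pulse solutions to slowly nonlinear reaction-diffusion systems*, PhD thesis, Leiden University, 2016.
3. J. Alexander, R. Gardner and C. K. R. T. Jones, *A topological invariant arising in the stability analysis of travelling waves*, J. Reine Angew. Math. 410 (1990), 167–212.
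4. R. Gardner and C. K. R. T. Jones, *Stability of travelling wave solutions of diffusive predator-prey systems*, Trans. Amer. Math. Soc. 327 (1991), 465–524.
5. A. Doelman, R. A. Gardner and T. J. Kaper, *Large stable pulse solutions in reaction-diffusion equations*, Indiana Univ. Math. J. 50 (2001), 443–507.
6. H. van der Ploeg and A. Doelman, *Stability of spatially periodic pulse patterns in a class of singularly perturbed reaction-diffusion equations*, Indiana Univ. Math. J. 54 (2005), 1219–1301.
7. K. W. Chang, *Singular perturbations of a general boundary value problem*, SIAM J. Math. Anal. 3 (1972), 520–526.
8. R. A. Gardner, *On the structure of the spectra of periodic travelling waves*, J. Math. Pures Appl. 72 (1993), 415–439.
9. L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb. 3 (1967), 353–371.
10. T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.
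11. Z. Yang and K. Zumbrun, *Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit*, arXiv:1802.02830.
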